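\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DF}{\mathcal{E}}
\newcommand{\An}{\mathbb{A}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Unique continuation on Loewner fractals]{Almost sure unique continuation on the Menger
sponge and other Loewner fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that unique continuation holds on the Menger sponge after an arbitrarily small random
perturbation of the potential, the measure or the energy. The result is quantitative and holds for
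all solutions at all energies simultaneously. It is valid on every compact Ahlfors regular geodesic
space that has sub-Gaussian heat kernel bounds and the combinatorial Loewner property, and uses no
planarity, symmetry or self-similarity. As a consequence the perturbed Laplacian has no localized
eigenfunctions, and its heat-smoothed functions form a quasi-analytic class. The proof compares the
metric entropy of the space of solutions with the probability that a given solution decays rapidly
in many places. Both are governed by the Loewner exponent of the space.
\end{abstract}

\maketitle

\section{Introduction}

A Laplacian on a fractal has many smooth functions of small support. Rogers, Strichartz and
Teplyaev \cite{RST} constructed them from the heat flow under sub-Gaussian bounds, and by a fixed
point argument on post-critically finite (p.c.f.) fractals. In classical analysis the flexibility
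of smooth functions is complemented by the rigidity of solutions: a solution of an elliptic equation
that vanishes on an open set vanishes identically. On p.c.f.\ fractals this rigidity is absent, and
a bump function may even be an eigenfunction \cite{FS,BaKi}. On fractals like the Sierpinski carpet
and the Menger sponge it is expected to return. Kajino and Murugan suggest this for harmonic
functions in the discussion following Problem~7.6 of \cite{KM}.

There are two difficulties. Carleman estimates and frequency functions depend on a differential
calculus that these spaces do not have. Moreover heat kernel bounds cannot be enough, because they
hold in the counterexamples of Pli\'s and Miller \cite{Plis,Miller} for elliptic operators in
$\mathbb R^3$, and in those of Bahouri \cite{Bahouri} for sub-Laplacians with a potential. In two
dimensions one can appeal to topology (see \cite{DZ} for results on metric spaces), but we know of
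no earlier unique continuation theorem on the Menger sponge.

In this work we show that on a large class of spaces the failure of unique continuation is
exceptional. If $V$ is a random potential, which may be Lipschitz and as small as we please, then
almost surely all solutions of $-\Delta u+Vu=Eu$, for all $E$, have the unique continuation property
with an explicit modulus (Theorem~\ref{main}). The only geometric hypothesis is the combinatorial
Loewner property of Bourdon and Kleiner \cite{BK}. It holds on the Menger sponge, and it excludes
the local cut points responsible for the p.c.f.\ examples.

We then apply the theorem to Laplacians with no potential. For a random measure arbitrarily close to
the given one there are no localized eigenfunctions, and the loss of smoothness in the cutoff
theorem of \cite{RST} is unavoidable (Corollary~\ref{cormeasure}). For a Dirichlet form arbitrarily
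close to the given one, every non-constant harmonic function has an energy measure of full support
(Corollary~\ref{corenergy}). This is the property proposed in \cite{KM}, obtained for a perturbed
form. We do not settle the question for the unperturbed Laplacian on the sponge.

Randomness of the potential was used to prove a unique continuation estimate on $\mathbb Z^2$ by Ding
and Smart \cite{DS}, and on $\mathbb Z^d$ in \cite{LLZ}; the use of random coefficients for this
purpose is also raised in \cite{KLP}. We combine a net with a small ball estimate, a scheme familiar
from random matrix theory \cite{RV}. The net is built by iterating through many thin layers, as in
\cite{CM,BH,BL}, with the layers here cut out by a function of least energy at the Loewner exponent.
The regularity of that function comes from the classical monotonicity and hole filling arguments.

\subsection*{Setting}

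Let $(X,d)$ be a compact geodesic metric space of diameter $1$, with a probability measure $\mu$ such
that $\mu(B(x,r))\asymp r^{\alpha}$ for $0<r\le1$. Balls are open, $bB$ is the ball concentric with
$B$ with $b$ times its radius, and $\An(x;r,r')=B(x,r')\setminus B(x,r)$. For each $k\ge0$ fix a
maximal $2^{-k}$-separated set $N_k$. The balls $B(z,2^{-k})$, $z\in N_k$, cover $X$ and are called
\emph{net balls}. Let $(\DF,\dom\DF)$ be a strongly local regular Dirichlet form on $L^2(\mu)$, with
Laplacian $\Delta$ and energy measures $\Gamma$. A constant is \emph{structural} if it depends only
on these data.

Our first assumption is that there is a continuous heat kernel and a $\beta\ge2$ such that for
$0<t\le1$
\begin{equation}\label{HK}
 \frac{c}{t^{\alpha/\beta}}\exp\Bigl(-C\Bigl(\frac{d(x,y)^\beta}{t}\Bigr)^{\frac1{\beta-1}}\Bigr)
 \le p(t,x,y)\le
 \frac{C}{t^{\alpha/\beta}}\exp\Bigl(-c\Bigl(\frac{d(x,y)^\beta}{t}\Bigr)^{\frac1{\beta-1}}\Bigr).
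\end{equation}
We need the following standard consequences; see \cite{BBK,BGK,GHL} and Section~4 of \cite{KM}.
Harmonic functions are continuous and satisfy the strong maximum principle. There are structural
$r_*,\theta_0,\gamma_0>0$ such that for a ball $B$ of radius $r\le r_*$, the Dirichlet Green's
operator $G_B$ takes bounded functions to functions continuous in $B$, and
\begin{gather}
 G_B1\le Cr^\beta,\qquad G_B(y,z)\ge cr^{\beta-\alpha}\quad\text{for }y,z\in\theta_0B,
 \label{green}\\
 \osc_{\theta B}h\le C\theta^{\gamma_0}\min\Bigl\{\sup_B|h|,\
 \bigl(r^{\beta-\alpha}\Gamma(h)(B)\bigr)^{1/2}\Bigr\}\label{holder}
\end{gather}
for $h$ harmonic in $B$ and $\theta\le\theta_0$. The last bound combines H\"older continuity with
the mean value and Poincar\'e inequalities. By the stability of \eqref{HK}, all of this holds with
uniform constants for the forms
\[
 \DF^g(f)=\int g^2\,d\Gamma(f),\qquad \tfrac12\le g\le2 .
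\]

Our second assumption is the \emph{combinatorial Loewner property} with an exponent $Q>1$; we write
$Q'=Q/(Q-1)$. Make $N_k$ a graph by joining points at distance at most $2^{1-k}$. Let $I_k(f)$ be the
sum of $|df|^Q$ over all edges, where $df$ is the increment of $f$ along the edge, and let $I_k(f;Y)$
be the sum over edges with both ends in $Y$. We use the property in the following form, for all $x$,
$k$ and $r\ge2^{-k}$.
\begin{itemize}
\item[(L1)] There is $\chi:N_k\to[0,1]$, equal to $1$ on $B(x,r)$ and to $0$ off $B(x,2r)$, with
$I_k(\chi)\le C$.
\item[(L2)] For each $b$ there is $c_b>0$ such that $I_k(f)\ge c_b$ whenever $f=0$ and $f=1$ on two
connected sets of vertices in $B(x,br)$, each of diameter at least $r$.
\end{itemize}
The definition in \cite{BK} asks that the level $k$ combinatorial $Q$-modulus of the curves joining
two disjoint continua of diameter at least $2^{-k}$ be bounded above and below in terms of their
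relative distance. This gives (L1) and (L2) by the usual comparison of modulus and capacity: a fixed
multiple of the local oscillation of $f$ is an admissible weight, and the distance function of an
admissible weight provides a cutoff. For (L1) one first covers $B(x,r)$ and the sphere of radius $2r$
by boundedly many closed balls of radius $r/10$.

The Menger sponge and the Sierpinski carpet, with their geodesic metrics, satisfy \eqref{HK} by
\cite{BB} and have the combinatorial Loewner property by Section~4 of \cite{BK}. Further self-similar
spaces with this property are given in \cite{AE}. Every compact Ahlfors $Q$-regular $Q$-Loewner space
also has it \cite{BK}, so our assumptions hold, for example, for the sub-Laplacian on a compact
quotient of the Heisenberg group. We do not assume any relation between $Q$, $\alpha$ and $\beta$, nor
that $X$ carries a $Q$-regular metric.

\subsection*{Random potentials}

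For $n\ge1$ and $z\in N_n$ let $\phi_{n,z}:X\to[0,1]$ be continuous and zero off $B(z,2^{-n})$, with
$\int\phi_{n,z}\,d\mu\ge c2^{-n\alpha}$. Let $\sigma_n$ be a summable sequence with
$\sigma_n\ge c2^{-Cn}$ for some $c,C>0$. With $\omega_{n,z}$ independent and uniform on $[-1,1]$, put
\[
 V_\omega=\sum_{n\ge1}\sigma_n\sum_{z\in N_n}\omega_{n,z}\phi_{n,z}.
\]
The series converges uniformly, and $v_*=\sup_\omega\|V_\omega\|_\infty\le C\sum\sigma_n$ can be made
as small as we like. If the $\phi_{n,z}$ are tent functions and $\sigma_n$ is a multiple of $4^{-n}$
then $V_\omega$ is Lipschitz.

For a bounded function $W$, a \emph{solution} of $(-\Delta+W)u=0$ in an open set $\Omega$ is a real
function that is locally in $\dom\DF$ and satisfies $\DF(u,\phi)+\int Wu\phi\,d\mu=0$ for all
$\phi\in\dom\DF\cap C_c(\Omega)$. Under \eqref{HK} solutions have continuous versions, and we always
use these. We fix a bounded Borel function $W_0$ and study
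\begin{equation}\label{eq}
 -\Delta u+(W_0+\zeta V_\omega-E)u=0,\qquad \zeta\in\mathbb R\setminus\{0\},\ E\in\mathbb R .
\end{equation}

\section{Unique continuation for a random potential}

\begin{theorem}\label{main}
Almost surely the following holds for all $\zeta\ne0$ and all $E$. If $\Omega\subset X$ is open and
connected, $U\subset\Omega$ is open and non-empty, and $K\subset\Omega$ is compact, then there is
$c>0$ such that every solution of \eqref{eq} in $\Omega$ with $\sup_\Omega|u|\le1$ satisfies
\[
 \sup_K|u|\le e^2\exp\Bigl(-\Bigl(\log\frac1{\sup_U|u|}\Bigr)^{c}\,\Bigr).
\]
In particular, a solution in $\Omega$ that vanishes on a non-empty open set is identically zero.
\end{theorem}

The theorem is a consequence of a local estimate. For $|u|\le1$ write
\[
 \ell(Y)=2+\log\frac1{\sup_Y|u|}\in[2,\infty].
\]

\begin{proposition}\label{threeball}
There is a structural constant $H_0$ with the following property. Fix $M\ge1$, a sufficiently small
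$R>0$ depending on $M$, and $x_0\in X$. Almost surely, for every $x\in B(x_0,R/4)$ and
$0<r\le R/H_0$ there is $C<\infty$ such that
\[
 \ell\bigl(B(x,r)\bigr)\le\ell\bigl(B(x,2r)\bigr)^{C}
\]
for all solutions of \eqref{eq} in $B(x_0,4R)$ with $|u|\le1$, $M^{-1}\le|\zeta|\le M$ and $|E|\le M$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Almost surely the proposition holds for all integers $M$, all small rational $R$ and all $x_0$ in a
countable dense set. Fix $\zeta$, $E$, $\Omega$ and $U$, and call an open set $O\subset\Omega$
controlled if $\ell(U)\le\ell(O)^C$ for some $C$ independent of $u$. The set $U$ is controlled, and so
are open subsets and finite unions of controlled sets. If $B(x,r)$ is controlled then so is $B(x,2r)$,
provided $r$ is below a threshold that is locally uniform in $x\in\Omega$. By repeated doubling, the
set of points having a controlled neighborhood is closed in $\Omega$. It is also open and non-empty,
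so it is $\Omega$. Hence $K$ has a controlled neighborhood, which gives the estimate. For the last
assertion apply the estimate to a multiple of $u$ on relatively compact connected open subsets of
$\Omega$.
\end{proof}

The rest of the argument is a count, which we describe informally first. Let $L=2^j$, and say that $u$
has a drop in a ball if near the center it falls by a large power of $L$ from a value of at least
$e^{-5L}$. Up to an error $e^{-CL}$ there are only $\exp(CL^Q)$ bounded solutions
(Lemma~\ref{entropy}). For any one of them, $m$ disjoint drops impose $m$ conditions on the potential.
These conditions are quantitatively independent (Lemma~\ref{det}), so each has probability a large
negative power of $L$. Thus no solution has more than about $L^Q/j$ disjoint drops.

On the other hand, along any curve on which $u$ decreases from $e^{-L}$ to $e^{-2L}$ there must be
about $L/j$ drops. With only $L^Q/j$ of them available, the region where $|u|$ lies between these
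levels has to be thick. We measure thickness by the energy of a $Q$-harmonic function, and find that
the region carries energy at least $c/j$. The total energy is finite and $\sum1/j$ diverges, so $u$
cannot decrease all the way to zero. There is no room to spare in the last step, which is why we need
the exact exponent $Q$ in both halves of the proof.

\section{A determinant estimate for the Green's operator}

In this section $D$ is a ball of radius at most $r_*/2$ with $\overline D\neq X$. Call a bounded
function $W$ \emph{small} if $\|W\|_\infty\|G_D1\|_\infty\le\frac14$. In that case $-\Delta+W$ has the
Dirichlet Green's operator
\[
 G^W=(I+G_DW)^{-1}G_D,\qquad \|G^W\|_{\infty\to\infty}\le\tfrac43\|G_D1\|_\infty .
\]
The function $g=(I+G_DW)^{-1}1$ lies in $\dom\DF$, takes values in $[\frac23,\frac43]$, and solves
$(-\Delta+W)g=0$ in $D$. For continuous $u$ locally in $\dom\DF$ and a test function $\phi$ supported
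in $D$, the Leibniz rule gives
\begin{equation}\label{ground}
 \DF^g(u/g,\phi)=\DF(u,g\phi)-\DF(g,u\phi)=\DF(u,g\phi)+\int Wu\,g\phi\,d\mu .
\end{equation}
So $u$ is a solution if and only if $u/g$ is harmonic for $\DF^g$, and $G^Wf=g\,G^g_D(gf)$, where
$G^g_D$ is the Green's operator of $\DF^g$. It follows from the maximum principle and \eqref{holder}
that a solution in $D$ satisfies
\begin{gather}
 \max_K|u|\le2\max_{\partial K}|u|\qquad\text{for compact }K\subset D,\label{max}\\
 |u(q)|\le2|u(p)|+C\theta^{\gamma_0}\sup_B|u|\qquad\text{for }p,q\in\theta B,\ B\subset D,\
 \theta\le\theta_0.\label{osc}
\end{gather}

The next lemma says that sources in disjoint balls can be used to adjust independently the values of a
solution at nearby points.

\begin{lemma}\label{det}
There are structural $\theta\in(0,\frac12)$ and $c>0$ with the following property. Let $W$ be small,
let $B_1,\dots,B_m\subset D$ be disjoint balls with radii $r_i$, and let $p_i,q_i$ be bounded
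probability densities vanishing off $\theta B_i$. Then
\[
 \Bigl|\det\Bigl(\int p_i\,G^Wq_l\,d\mu\Bigr)_{i,l}\Bigr|\ge\prod_{i=1}^m c\,r_i^{\beta-\alpha}.
\]
\end{lemma}

\begin{proof}
We have $\int p_iG^Wq_l=\int(gp_i)G_D^g(gq_l)$. After multiplying rows and columns by factors in
$[\frac12,2]$ we may therefore assume $W=0$, with $\DF^g$ in place of $\DF$. For
$\xi\in\mathbb R^m$ let
\[
 P=\sum\xi_ip_i,\qquad P'=\sum\xi_iq_i,\qquad |\xi|_*^2=\sum\xi_i^2r_i^{\beta-\alpha}.
\]
By locality there are orthogonal decompositions, with respect to the energy,
\[
 G_DP=\sum\xi_iG_{B_i}p_i+h,\qquad G_DP'=\sum\xi_iG_{B_i}q_i+h',
\]
in which $h$ and $h'$ are harmonic in every $B_i$. Using \eqref{green},
\[
 \int P\,G_DP'\,d\mu=\sum\xi_i^2\int p_i\,G_{B_i}q_i\,d\mu+\DF(h,h')
 \ge c|\xi|_*^2-\tfrac14\DF(h-h').
\]
Put $k=h-h'$. Since $p_i-q_i$ has integral zero, \eqref{holder} and the Cauchy--Schwarz inequality
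give
\[
 \DF(k)=\sum\xi_i\int(p_i-q_i)k\,d\mu\le\sum|\xi_i|\osc_{\theta B_i}k
 \le C\theta^{\gamma_0}|\xi|_*\,\DF(k)^{1/2}.
\]
If $\theta$ is small it follows that $\int PG_DP'\ge\frac c2|\xi|_*^2$. Hence when row $i$ and column
$i$ of our matrix are divided by $r_i^{(\beta-\alpha)/2}$ for each $i$, all singular values of the
result are at least $c/2$.
\end{proof}

From now on $\theta$ denotes the constant in this lemma.

\section{Extremal functions at the Loewner exponent}

This section uses only the geometry of $X$. When $k$ is fixed we write $h=2^{-k}$. The cutoffs given
by (L1) at the radii $r,4r,\dots,4^{N-1}r$ vary on disjoint sets of edges, so their average has energy
at most $CN^{1-Q}$. Thus for each $\epsilon>0$ there is $b$ such that, for all $r\ge h$, some
$\chi:N_k\to[0,1]$ satisfies
\begin{equation}\label{log}
 \chi=1\text{ on }B(x,r),\qquad\chi=0\text{ off }B(x,br),\qquad I_k(\chi)\le\epsilon .
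\end{equation}
This allows us to localize (L2) to an annulus.

\begin{lemma}\label{annulus}
For each $b\ge2$ there are $b'>b$ and $C$ such that the following hold.
\begin{enumerate}
\item Let $r\ge2b'h$, and let $A_0,A_1\subset\An(x;r/b,br)$ be connected sets of vertices of diameter
at least $r/b$. If $f\le a_0$ on $A_0$ and $f\ge a_1>a_0$ on $A_1$, then
\[
 (a_1-a_0)^Q\le C\,I_k\bigl(f;\An(x;r/b',b'r)\bigr).
\]
\item For every $r>0$, any two points of $\An(x;r/b,br)$ are joined by a curve in $\An(x;r/b',b'r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), normalize and truncate so that $a_0=0$, $a_1=1$ and $0\le f\le1$. Given $\epsilon>0$, if $b'$
is large then two applications of \eqref{log} give a cutoff $\chi$ that is $1$ on $\An(x;r/b,br)$,
vanishes off $\An(x;2r/b',b'r/2)$, and has $I_k(\chi)\le\epsilon$. By (L2),
\[
 c\le I_k(\chi f)^{1/Q}\le\epsilon^{1/Q}+I_k\bigl(f;\An(x;r/b',b'r)\bigr)^{1/Q},
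\]
where $c>0$ depends only on $b$. Take $\epsilon^{1/Q}=c/2$.

For (2), follow a geodesic from each of the two points towards $x$ for a distance $r/2b$. For large
$k$, the vertices within $h$ of these segments form sets $A_0,A_1$ to which (1) applies with $4b$ in
place of $b$. Let $f$ be the indicator of the component containing $A_1$ in the graph induced on the
larger annulus. Its energy there is zero, so $A_0$ lies in the same component. Replace edges by
geodesics and increase $b'$.
\end{proof}

\begin{proposition}\label{condenser}
Let $A_0,A_1$ be non-empty compact sets at distance at least $r_0>0$, each of which is a union of
continua of diameter at least $r_0$. There are a continuous $f:X\to[0,1]$ with $f=i$ on $A_i$, a
measure $\nu$ with $\nu(X)\le C_0$, and a probability measure $\pi$ on the continua $\gamma$ that meet
both $A_0$ and $A_1$, such that for all $x$ and $0<r'\le r\le r_1$,
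\begin{gather}
 \nu(B(x,r))\le C\,\nu\bigl(\An(x;2r,Hr)\bigr),\qquad
 \nu(B(x,r'))\le C(r'/r)^\tau\nu(B(x,r)),\label{hole}\\
 \osc_{B(x,r)}f\le C\,\nu(B(x,Hr))^{1/Q},\label{oscf}\\
 \pi\{\gamma:\gamma\cap B(x,r)\ne\emptyset\}\le C_0\,\nu(B(x,3r))^{1/Q'}.\label{flow}
\end{gather}
If $A_0\cup A_1\subset B(x,10r_0)$ for some $x$, then also
\begin{equation}\label{local}
 \pi\{\gamma:\gamma\subset\overline B(x,H_1r_0)\}\ge\tfrac12 .
\end{equation}
The positive constants $C,H,H_1,\tau$ are structural, while $C_0$ and $r_1$ depend also on $r_0$.
\end{proposition}

\begin{proof}
For large $k$ let $A_i^k$ be the set of vertices at distance less than $h$ from $A_i$, and let $f_k$
minimize $I_k$ among functions equal to $i$ on $A_i^k$. Then $0\le f_k\le1$, and $I_k(f_k)$ is bounded
above and below in terms of $r_0$, by (L1) and (L2). Let $\nu_k$ be the measure that places half of
the energy of each edge at each of its ends.

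For a vertex $z$, the component of $\{f_k\ge f_k(z)\}$ containing $z$ meets $A_1^k$. Otherwise we could
reduce the energy by lowering $f_k$ on this component to its largest value at an adjacent vertex. The
component therefore has diameter at least $r_0/2$, and the same is true for sublevel sets. Let $b'$
correspond to $b=2$ in Lemma~\ref{annulus}, and let $r$ be large compared with $h$ and small compared
with $r_0$. The components through the points where $f_k$ is largest and smallest in $B(x,9r)$ both
cross $\An(x;9b'r,18b'r)$. By Lemma~\ref{annulus}(1),
\begin{equation}\label{discosc}
 \Bigl(\osc_{B(x,9r)}f_k\Bigr)^Q\le C\nu_k\bigl(\An(x;9r,9b'^2r)\bigr).
\end{equation}

Take $\chi$ from (L1), equal to $1$ on $B(x,4r)$ and $0$ off $B(x,8r)$. The ball $B(x,8r)$ meets at
most one $A_i^k$. Let $a=i$ if it does, and otherwise let $a$ be any value of $f_k$ in this ball. The
function $(1-\chi)f_k+\chi a$ is a competitor for $f_k$ and is constant on $B(x,4r)$. Comparing
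energies on the edges that meet $B(x,8r)$ gives
\[
 \nu_k(B(x,2r))\le C\nu_k\bigl(\An(x;3r,9r)\bigr)+C\Bigl(\osc_{B(x,9r)}f_k\Bigr)^Q
 \le C\nu_k\bigl(\An(x;3r,Hr/2)\bigr),
\]
with $H=18b'^2$. In particular $\nu_k(B(x,r))\le\frac C{C+1}\nu_k(B(x,Hr))$, which iterates to give
decay by a power of $r$. Together with \eqref{discosc} this shows that the $f_k$, extended to $X$ by
their values at a nearest vertex, are uniformly H\"older continuous at scales above $h$. Along a
subsequence $f_k\to f$ uniformly and $\nu_k\to\nu$ weakly. The first inequality in \eqref{hole}
follows, and so does \eqref{oscf}. The second inequality in \eqref{hole} comes from the first by the
same iteration.

Orient each edge in the direction in which $f_k$ increases. By the Euler--Lagrange equation,
$|df_k|^{Q-1}/I_k(f_k)$ is a unit flow from $A_0^k$ to $A_1^k$, and it has no cycles. Leaving each
vertex along an edge chosen in proportion to the flow produces a random path from $A_0^k$ to $A_1^k$
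that uses each edge with probability equal to its flow. Call its law $\pi_k$. For any $\chi$, H\"older's
inequality shows that the probability that $\chi$ varies by at least $1$ along the path is at most
\[
 \frac{\sum|df_k|^{Q-1}|d\chi|}{I_k(f_k)}
 \le\frac{I_k(\chi)^{1/Q}}{I_k(f_k)}\Bigl(\sum_{d\chi\ne0}|df_k|^Q\Bigr)^{1/Q'}.
\]
A path that meets $B(x,r)$ also leaves $B(x,2r)$, so by (L1) the probability of meeting $B(x,r)$ is at
most $C_0\nu_k(B(x,5r/2))^{1/Q'}$. If $A_0\cup A_1\subset B(x,10r_0)$, the lower bound for $I_k(f_k)$
is structural. Using a cutoff from \eqref{log} we then find a structural $H_1$ such that the path
leaves $B(x,H_1r_0)$ with probability at most $\frac12$.

Let $\pi$ be a subsequential limit of the $\pi_k$ on the space of compact subsets of $X$ with the
Hausdorff metric. It is carried by continua meeting both $A_i$. The event in \eqref{flow} is open and
that in \eqref{local} is closed, so both estimates pass to the limit.
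\end{proof}

We twice need to count balls near a finite set without losing a factor for the number of scales.

\begin{definition}
Given a finite set $S\subset X$ and $b\ge2$, a net ball $B(z,r)$ is \emph{$b$-crowded} if $B(z,br)$
contains two points of $S$ at distance at least $r/b$.
\end{definition}

\begin{lemma}\label{crowded}
The number of $b$-crowded net balls, of all radii together, is at most $C_b|S|$.
\end{lemma}

\begin{proof}
Choose increasing sets $S_n\subset S$, $n\in\mathbb Z$, with $S_n$ maximal $2^{-n}$-separated in $S$.
Say that a point is born at level $n$ if it lies in $S_n\setminus S_{n-1}$. Let $B(z,r)$ be crowded,
and take $n$ with $r/8b<2^{-n}\le r/4b$. Then $S_n$ has two distinct points in $B(z,2br)$. They cannot
both lie in $S_{n'}$ if $2^{-n'}>4br$, so one of them is born at a level whose scale is comparable to
$r$, with constants depending on $b$. Assign the ball to that point. By Ahlfors regularity, each point
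receives at most $C_b$ balls.
\end{proof}

\begin{lemma}\label{cover}
Let $f$ be as in Proposition~\ref{condenser}, and fix $b\ge1$ and $r_2>0$. For every $L\ge1$ there is
a cover of $X$ by at most $CL^Q$ balls $B$ of radius at most $r_2$ with $\osc_{bB}f\le1/L$. The
constant $C$ is independent of $L$.
\end{lemma}

\begin{proof}
We may assume that $r_2$ is dyadic and so small that all radii below are at most $r_1$. Let $t>0$. By
\eqref{hole}, the balls of dyadic radius at most $r_1$ with $\nu$-measure greater than $t$ have radii
bounded below. Select a maximal disjoint family of them, in order of increasing radius, and let $S$ be
the set of centers. Then $|S|\le C_0/t$, and $\nu(B(y,r))\le t$ whenever $r\le r_1$ is dyadic and
$\dist(y,S)\ge2r$.

Let $B=B(z,r)$ be a net ball with $r\le r_2$ that is not $b_1$-crowded, where $b_1$ is large in terms
of $b$ and $H$. Put $r'=Hbr$. We claim that $\nu(B(z,r'))\le Ct$. If $S$ misses $B(z,2r')$ this follows
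by covering $B(z,r')$ with boundedly many balls of measure at most $t$. If $s\in S\cap B(z,2r')$, then
all of $S\cap B(z,b_1r)$ is within $r/b_1$ of $s$, so $\An(s;6r',3Hr')$ is at distance at least $r'$
from $S$. This annulus has measure at most $Ct$ by the same covering argument, and \eqref{hole} applied
to $B(s,3r')$ proves the claim. By \eqref{oscf}, $\osc_{bB}f\le1/L$ if $t$ is a small multiple of
$L^{-Q}$.

For each $x$, choose net balls containing $x$ of radii $r_2,r_2/2,\dots$, and keep the first that is not
crowded. It either has radius $r_2$ or meets a crowded ball of twice its radius. By
Lemma~\ref{crowded} at most $C(1+|S|)$ balls are kept.
\end{proof}

\section{Counting the drops of a solution}

Fix $M$ and $x_0$ as in Proposition~\ref{threeball} and put $M_*=\|W_0\|_\infty+Mv_*+M$. By
\eqref{green}, if $R<\frac1{10}$ is small enough then every $W$ with $\|W\|_\infty\le M_*$ is small on
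$D=B(x_0,4R)$, and $\|G^W\|_{\infty\to\infty}\le1/(3M_*)$. Write $Y=\overline B(x_0,R)$. Constants may
now depend on these choices and on the data defining $V_\omega$.

\begin{lemma}\label{entropy}
Let $W$ be small and $L\ge1$. Among the solutions of $(-\Delta+W)u=0$ in $D$ with $|u|\le1$ there is a
set of at most $\exp(CL^Q)$ functions that approximates all the others to within $e^{-L}$ on $Y$. The
constant $C$ is independent of $W$ and $L$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{condenser} with $A_1=Y$ and with $A_0$ the closed $R$-neighborhood of
$X\setminus B(x_0,3R)$. Let $J=\lceil2L\rceil+1$ and $F=Jf$. For a large structural $b$,
Lemma~\ref{cover} gives a cover by at most $CL^Q$ balls with $\osc_{bB}F\le1$, so small that
$bB\subset D$ whenever $B$ meets $B(x_0,3R)$. For $1\le i\le J$ let $Z_i$ be the set of centers of those
balls that meet $\{F=i\}$. Each ball is used for at most two values of $i$, so $\sum|Z_i|\le CL^Q$.

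If $w$ is a difference of two solutions, let $w_i$ be the supremum of $|w|$ on $D\cap\{F\ge i\}$. By
\eqref{max} and \eqref{osc}, with $b$ large,
\[
 w_i\le2\sup_{\{F=i\}}|w|\le4\max_{Z_i}|w|+\tfrac14w_{i-1}\qquad(1\le i\le J).
\]
We divide the solutions into classes within which $w_i\le2^{1-i}$. For $i=0$ one class suffices.
Within a class at stage $i-1$, the values at a point of $Z_i$ lie in an interval of length $2^{2-i}$.
Cutting each of these intervals into $16$ equal parts divides the class into at most $16^{|Z_i|}$
classes with $w_i\le2^{1-i}$. At stage $J$ there are at most $\exp(CL^Q)$ classes, each of diameter at
most $2^{1-J}\le e^{-L}$ on $Y$.
\end{proof}

Fix an integer $\kappa$ with $\kappa\tau/(3Q')\ge Q+2$, where $\tau$ is the exponent in \eqref{hole}. For
a constant $\Lambda$ to be determined, put
\[
 L_j=2^j,\qquad\epsilon_j=L_j^{-\kappa},\qquad\lambda_j=\Lambda j,\qquad m_j=\lceil L_j^Q/j\rceil .
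\]
We omit the subscript when $j$ is fixed.

\begin{definition}
A ball $B\subset Y$ of radius at least $\frac14\epsilon^{1/2}$ is a \emph{$j$-drop} of $u$ if there
are $p,q\in\frac\theta2B$ with
\[
 |u(p)|\ge e^{-5L}\qquad\text{and}\qquad\sup_{B(q,\epsilon)}|u|<e^{-\lambda}|u(p)| .
\]
\end{definition}

\begin{proposition}\label{fewdrops}
If $\Lambda$ is large enough, then almost surely the following holds for all sufficiently large $j$.
No solution of \eqref{eq} in $D$ with $|u|\le1$, $M^{-1}\le|\zeta|\le M$ and $|E|\le M$ has $m_j$
disjoint $j$-drops.
\end{proposition}

\begin{proof}
Throughout, $j$ is large in terms of $\Lambda$, and the constants $C$ are independent of $j$ and
$\Lambda$. Let $n=(\kappa+2)j$ and $\delta=2^{-n}=\epsilon L^{-2}$.

We first describe a drop $B$ by a small amount of data. As long as it is possible, replace $p$ by a
point of $B(p,\epsilon/L)$ at which $|u|$ is more than twice as large. Since $|u|\le1$ this stops after
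at most $8L$ steps, at a point $p'$ within $8\epsilon$ of $p$. By \eqref{osc},
$|u|\ge|u(p')|/4$ on $B(p',2\delta)$. Choose $x,y\in N_n$ within $\delta$ of $q$ and $p'$ respectively,
and let $t=\lceil\log(4/|u(p')|)\rceil$. If $u$ has disjoint drops $B_1,\dots,B_m$, we obtain in this way
$x_i,y_i\in N_n$ and integers $1\le t_i\le6L$ such that $B(x_i,\delta)\cup B(y_i,\delta)\subset\theta B_i$
and
\begin{equation}\label{data}
 |u|\ge e^{-t_i}\text{ on }B(y_i,\delta),\qquad|u|\le e^{3-t_i-\lambda}\text{ on }B(x_i,\delta).
\end{equation}
There are at most $e^{Cjm}$ lists $(x_i,y_i,t_i)_{i\le m}$. Fix one that can arise, together with a
choice of the balls $B_i$.

The set of $\omega$ for which some solution as in the proposition satisfies \eqref{data} is closed,
because such solutions are locally equicontinuous and their locally uniform limits are solutions. We
estimate its probability with all coordinates of $\omega$ held fixed except
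\[
 s=(\omega_{n,y_1},\dots,\omega_{n,y_m})\in[-1,1]^m .
\]
Write $\phi_i=\phi_{n,y_i}$ and $V_\omega=V'+\sigma_n\sum s_i\phi_i$.

Next we reduce to finitely many families of solutions. Let $\eta=e^{-8L}$, and approximate $(\zeta,E)$ to
within $\eta$ by a pair $(\zeta',E')$ from a fixed set of at most $Ce^{16L}$ admissible pairs. Put
\[
 W'=W_0+\zeta'V'-E',\qquad\Psi_s=\zeta'\sigma_n\sum s_i\phi_i .
\]
The potential in \eqref{eq} is $W'+\Psi_s+W''$ with $\|W''\|_\infty\le C\eta$. The function
$u_0=u+G^{W'}((\Psi_s+W'')u)$ solves $(-\Delta+W')u_0=0$ in $D$, and $|u_0|\le2$. By
Lemma~\ref{entropy} it is within $\eta$ on $Y$ of a function $v$, $|v|\le2$, from a list of at most
$\exp(CL^Q)$ functions. \emph{This list does not depend on $s$.}

Since $\Psi_s$ is supported in $Y$, the operator $T_s=G^{W'}\Psi_s$ acts on $C(Y)$, with norm at most
$\frac13$. Define
\[
 u_s=(I+T_s)^{-1}v,\qquad\Phi_i(s)=\int p_iu_s\,d\mu,
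\]
where $p_i$ is the uniform probability density on $B(x_i,\delta)$. Then $|u-u_s|\le C\eta$ on $Y$. As
$t_i+\lambda\le7L$, \eqref{data} implies that $s$ belongs to
\[
 Z=\bigl\{s\in[-1,1]^m:\ |u_s|\ge\tfrac12e^{-t_i}\text{ on }B(y_i,\delta)\text{ and }
 |\Phi_i(s)|\le e^{4-t_i-\lambda}\text{ for all }i\bigr\}.
\]

It remains to bound the Lebesgue measure of $Z$ for fixed $\zeta',E',v$. We have
\[
 \frac{\partial u_s}{\partial s_l}=-G^{W'+\Psi_s}(\zeta'\sigma_n\phi_lu_s).
\]
For $s\in Z$ the function $u_s$ has constant sign on the connected set $B(y_l,\delta)$. So
$\zeta'\sigma_n\phi_lu_s$ is a probability density on that ball multiplied by a number of absolute value
at least $c\sigma_n\delta^\alpha e^{-t_l}\ge e^{-Cj-t_l}$. The radii of the $B_i$ lie between $\delta$
and $1$, so Lemma~\ref{det} gives
\[
 |\det D\Phi(s)|\ge\mathcal D:=e^{-Cjm}\prod_ie^{-t_i}\qquad(s\in Z).
\]
Note that $\mathcal D\ge\exp(-CL^{Q+1})$. Let $N=\lceil L^{Q+2}\rceil$, and define $\tilde\Phi$ like
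$\Phi$, but with $u_s$ replaced by $\sum_{k\le N}(-T_s)^kv$. Its components are polynomials in $s$ of
degree at most $N$. On the cube, these components and their first derivatives differ from those of
$\Phi$ by at most $C2^{-N}$, and the entries of $D\Phi$ are bounded by $C$. The two Jacobian determinants
therefore differ by at most $m!\,C^m2^{-N}\le\mathcal D/2$. Also $\tilde\Phi(Z)$ lies in a box with
sides $e^{6-t_i-\lambda}$. By B\'ezout's theorem each point has at most $N^m$ preimages at which
$D\tilde\Phi$ is invertible, so the area formula gives
\[
 |Z|\le2\mathcal D^{-1}N^m\prod_ie^{6-t_i-\lambda}\le e^{Cjm-\lambda m}.
\]

Sum over $v$ and $(\zeta',E')$, integrate over the fixed coordinates, and sum over the lists. Because
$L\le L^Q\le jm$, the total probability is at most $e^{(C-\Lambda)jm}$. With $\Lambda=C+1$ the
Borel--Cantelli lemma completes the proof.
\end{proof}

We use the proposition in the following form, which resembles Cartan's lemma on the size of a polynomial
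away from its zeros.

\begin{corollary}\label{cartan}
If $u$ does not have $m$ disjoint $j$-drops, there is a set $S$ of fewer than $m$ points with the
following property. Let $y\in B(x_0,R/2)$ and $\epsilon^{1/2}\le\rho\le\min\{\dist(y,S),R/2\}$. If
$p,q\in B(y,\theta\rho/8)$ and $|u(p)|\ge e^{-5L}$, then
$\sup_{B(q,\epsilon)}|u|\ge e^{-\lambda}|u(p)|$.
\end{corollary}

\begin{proof}
Select a maximal disjoint family of drops of dyadic radius, in order of increasing radius, and let $S$ be
the set of centers. Every drop of dyadic radius $r$ has its center at distance less than $2r$ from $S$.
So if $r$ is dyadic and $\rho/4<r\le\rho/2$, then $B(y,r)$ is not a drop.
\end{proof}

\section{A three ball inequality}

We now prove Proposition~\ref{threeball}. The argument is deterministic once we fix an $\omega$ for which
the conclusion of Proposition~\ref{fewdrops} holds. Fix $x$ and $r$, put $r_0=r/2$, and choose $H_0$ so
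that
\[
 O=B(x,2H_1r_0)\subset B(x_0,R/2),
\]
where we may assume $H_1\ge10$. Constants may depend on $r$ and $\Lambda$, and $j_*$ denotes a
sufficiently large integer that may depend also on $\omega$. None of them depends on $u$, $\zeta$ or $E$.

Let $u$ be a solution as in the proposition. We may assume $u_*=\sup_{B(x,2r)}|u|>0$. With $g$ as in
\eqref{ground}, there is a point of $B(x,2r)$ at which $|u/g|>3u_*/8$. By the maximum principle, the
component of $\{|u/g|>3u_*/8\}\cap B(x,4r)$ containing this point is not relatively compact in
$B(x,4r)$. It therefore contains an arc $A_1\subset\An(x;2r,4r)$ of diameter at least $r$, and
$|u|>u_*/4$ on $A_1$. Let $A_0=\overline B(x,r/2)$, and take $\nu$ and $\pi$ from
Proposition~\ref{condenser}.

Let $j_0$ be the least integer with $j_0\ge j_*$ and $2^{j_0}>\log(4/u_*)$. For $j\ge j_0$ define
\[
 a_j(y)=\min\Bigl\{5L_j,\ -\log\sup_{B(y,\epsilon_j)}|u|\Bigr\},\qquad
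 T_j=\{y\in O:\tfrac12L_j\le a_j(y)\le4L_j\}.
\]
Let $S_j$ be the set from Corollary~\ref{cartan}, enlarged by a fixed maximal $r_2$-separated set. Here
$r_2$ is so small in terms of $r$ that all the balls and annuli constructed below from $S_j$ have radius
at most $r_1$, and lie in $O$ when they are constructed from a point of $\overline B(x,H_1r_0)$. Then
\[
 |S_j|\le CL_j^Q/j,\qquad\rho_j:=\dist(\cdot,S_j)\le r_2 .
\]
Suppose $y\in O$ and $\rho_j(y)\ge\epsilon_j^{1/2}$. Both $\epsilon_j$ and $\epsilon_{j-1}$ are less than
$\theta\rho_j(y)/16$, so Corollary~\ref{cartan} gives
\begin{gather}
 \osc_{B(y,\theta\rho_j(y)/16)}a_j\le\lambda_j,\label{slow}\\
 a_j(y)\le a_{j-1}(y)+\lambda_j\qquad\text{if }j>j_0\text{ and }a_{j-1}(y)<5L_{j-1}.\label{step}
\end{gather}
The exceptional set $Z_j=\{\rho_j<\epsilon_j^{1/3}\}$ is negligible. Indeed \eqref{hole}, \eqref{flow} and
the choice of $\kappa$ imply
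\begin{equation}\label{except}
 \nu(Z_j)+\pi\{\gamma:\gamma\cap Z_j\ne\emptyset\}\le C|S_j|\,\epsilon_j^{\tau/(3Q')}\le2^{-j}.
\end{equation}

\begin{lemma}\label{sum}
$\sum_{j\ge j_0}\nu(T_j)\le C$.
\end{lemma}

\begin{proof}
Suppose $y\in T_j$ and $y\notin Z_i$ for all $i>j$. Since $\Lambda i^2<L_i/4$ for $i\ge j_*$, induction
using \eqref{step} gives $a_i(y)\le4L_j+\Lambda i^2$ for $i\ge j$. In particular $y\notin T_i$ when
$i\ge j+4$. So no point lies in more than four of the sets $T_j\setminus\bigcup_{i>j}Z_i$, and by
\eqref{except} the sum is at most $4\nu(X)+\sum_j2^{-j}$.
\end{proof}

\begin{lemma}\label{thick}
If $j\ge j_0$ and $\sup_{B(x,r)}|u|\le e^{-5L_j}$, then $\nu(T_j)\ge c/j$.
\end{lemma}

\begin{proof}
We omit the subscript $j$. Note that $a<L$ on $A_1$ and $a=5L$ on $A_0$. Put $\vartheta=\theta/64$. For
each $y\in\overline B(x,H_1r_0)\setminus Z$ with $L\le a(y)\le2L$, choose a net ball $B\ni y$ whose radius
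$r_B$ lies in $(\vartheta\rho(y)/2,\vartheta\rho(y)]$. Let $\mathcal W$ be the finite family so obtained. By
\eqref{slow}, $a$ oscillates by at most $\lambda$ on $3B$, so $3B\subset T$. The balls $3B$ have bounded
overlap, because $\rho\asymp r_B$ on $3B$.

By \eqref{local} and \eqref{except}, with $\pi$-probability at least $\frac14$ the continuum $\gamma$ lies
in $\overline B(x,H_1r_0)\setminus Z$. In that case $a(\gamma)$ meets every interval
$[t,t+\lambda]\subset[L,2L]$, for otherwise \eqref{slow} would make $\{a<t\}$ and $\{a>t+\lambda\}$ a
separation of $\gamma$. Taking intervals that start $3\lambda$ apart, we see that $\gamma$ meets at least
$L/4\lambda$ balls of $\mathcal W$. Hence \eqref{flow} implies
\begin{equation}\label{lower}
 \frac L\lambda\le C\sum_{B\in\mathcal W}\nu(3B)^{1/Q'}.
\end{equation}
We claim that
\begin{equation}\label{upper}
 \sum_{B\in\mathcal W}\nu(3B)^{1/Q'}\le C|S|^{1/Q}\nu(T)^{1/Q'}.
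\end{equation}
For the balls that are $b$-crowded with respect to $S$, where $b$ is a structural constant chosen below,
this follows from H\"older's inequality, Lemma~\ref{crowded} and bounded overlap.

Let $B=B(z,r_B)\in\mathcal W$ be a ball that is not crowded, and let $s=s(B)$ be a point of $S$ nearest to
$z$. Then $r_B/2\vartheta\le d(z,s)\le3r_B/\vartheta$. With $r_B'=4r_B/\vartheta$ we have
$3B\subset B(s,r_B')$, and \eqref{hole} gives
\[
 \nu(B(s,r_B'))\le C\nu(U_B),\qquad\text{where }U_B=\An(s;2r'_B,Hr'_B).
\]
By Lemma~\ref{annulus}(2) there is a structural $b'$ such that $z$ is joined to each point of $U_B$ by a
curve in $\An(s;r_B/b',b'r_B)$. All points of $S\cap B(z,br_B)$ are within $r_B/b$ of $s$. So if $b$ is
large enough, then throughout this annulus
\[
 \rho\ge r_B/2b'\ge c\epsilon^{1/3}\ge\epsilon^{1/2}.
\]
By \eqref{slow}, the annulus is covered by boundedly many balls on each of which $a$ oscillates by at most
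$\lambda$. Following the curve shows $|a-a(z)|\le C\lambda$ on $U_B$, and thus $U_B\subset T$. The sets
$U_B$ have bounded overlap, since $\rho\asymp r_B$ on $U_B$.

For each $s$ that occurs, let $B_s$ be a largest uncrowded ball with $s(B_s)=s$. There are boundedly many
balls $B$ with $s(B)=s$ and $r_B=2^{-i}r_{B_s}$, and by \eqref{hole} each has
$\nu(3B)\le C2^{-i\tau}\nu(U_{B_s})$. Summing the geometric series, the uncrowded balls contribute at most
\[
 C\sum_s\nu(U_{B_s})^{1/Q'}\le C|S|^{1/Q}\nu(T)^{1/Q'},
\]
which proves \eqref{upper}. Combining it with \eqref{lower}, we have
\[
 \nu(T)^{Q-1}\ge\frac{c\,(L/j)^Q}{|S|}\ge c\,j^{1-Q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{threeball}]
If $j_1\ge j_0$ and $\sup_{B(x,r)}|u|\le\exp(-5\cdot2^{j_1})$, the two lemmas show that
$\sum_{j=j_0}^{j_1}1/j\le C$, and therefore $j_1\le Cj_0$. It follows that
\[
 \log\frac1{\sup_{B(x,r)}|u|}\le10\cdot2^{Cj_0},\qquad\text{while}\qquad
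 2^{j_0}\le2^{j_*}+2\log\frac4{u_*}.
\]
Since $\ell(B(x,2r))=2+\log(1/u_*)\ge2$, the constants may be absorbed into the exponent.
\end{proof}

\section{Eigenfunctions, harmonic functions and bumps}

Theorem~\ref{main} holds for all $\zeta$ and $E$ at once, so these parameters may depend on $\omega$. This
lets us move the perturbation into the measure or the energy. In this section $W_0=0$.

Suppose $v_*<1$. Let $\Delta_\omega$ be the Laplacian of the unchanged form $\DF$ with respect to
$\mu_\omega=(1+V_\omega)\mu$, and let $P_t^\omega$ be its heat semigroup. Following \cite{RST}, the
\emph{heat-smoothed functions} are those in $\mathcal A_\omega=\bigcup_{t>0}P_t^\omega(L^2)$.

\begin{corollary}\label{cormeasure}
Almost surely no eigenfunction of $\Delta_\omega$ vanishes on a non-empty open set. Moreover
$\mathcal A_\omega$ is quasi-analytic, in the sense that a function in $\mathcal A_\omega$ that vanishes on
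a non-empty open set is zero.
\end{corollary}

\begin{proof}
Eigenfunctions with eigenvalue $0$ are constant. If $-\Delta_\omega u=Eu$ with $E\ne0$, then $u$ solves
\eqref{eq} with $\zeta=-E$, and Theorem~\ref{main} applies.

Suppose $P_T^\omega f$ vanishes on a non-empty open set $U$. By locality so does
$\Delta_\omega^kP_T^\omega f$ for each $k$. For $\phi\in L^2(U)$, the analytic function
\[
 t\mapsto\langle P_t^\omega f,\phi\rangle=\sum_Ee^{-Et}\langle\Pi_Ef,\phi\rangle,
\]
in which the $\Pi_E$ are the eigenprojections, then vanishes to infinite order at $T$. It is therefore zero
for all $t>0$, and by uniqueness of Dirichlet series each $\Pi_Ef$ vanishes on $U$. Hence $f=0$.
\end{proof}

The heat flow construction of \cite{RST} cuts off a heat-smoothed function and produces a function in
$\dom(\Delta^\infty)$. The corollary shows that, for $\Delta_\omega$, no non-trivial cutoff can remain
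heat-smoothed. This is in contrast to the Sierpinski gasket, where localized eigenfunctions are
heat-smoothed bumps.

\begin{corollary}\label{corenergy}
For every $\epsilon>0$ there is a continuous $g$ with $|g-1|\le\epsilon$ such that, on every connected open
set $\Omega$, the energy measure of each non-constant $\DF^g$-harmonic function charges every non-empty open
subset of $\Omega$.
\end{corollary}

\begin{proof}
Fix an $\omega$ as in Theorem~\ref{main}. For $\zeta>0$ let $g\ge0$ be the $L^2$-normalized ground state of
$-\Delta+\zeta V_\omega$, with eigenvalue $E$. Then $|E|\le\zeta v_*$, and $g\to1$ in $L^2$ as $\zeta\to0$
because $\Delta$ has a spectral gap. By the Feynman--Kac formula
\[
 e^{-2\zeta v_*}P_1g\le g\le e^{2\zeta v_*}P_1g,
\]
where $P_t$ is the heat semigroup of $\Delta$, so \eqref{HK} shows that $g\to1$ uniformly. Fix a small
$\zeta$. If $h$ is $\DF^g$-harmonic in $\Omega$ and its energy measure vanishes on a ball, then by
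\eqref{holder} $h$ equals a constant $a$ on a smaller ball. The identity \eqref{ground} shows that $g(h-a)$
solves \eqref{eq}, so $h\equiv a$ by Theorem~\ref{main}.
\end{proof}

\begin{remark}
Neither the Loewner hypothesis nor the perturbation can simply be omitted. On the Sierpinski gasket unique
continuation fails for every bounded potential. To see this, take a sufficiently small cell with a junction
point $q$ as a vertex. The solutions on the cell that vanish at $q$ form a two dimensional space, so a
non-zero one has vanishing normal derivative at $q$, and it extends by zero to a solution across $q$. On the
other hand Miller's operator \cite{Miller}, transplanted locally to a three dimensional torus, satisfies all
our assumptions and violates the conclusion of Theorem~\ref{main} at $\zeta=0$. A proof for the unperturbed
Laplacian on the Menger sponge must therefore use more about the sponge than we have used here. By the
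argument of the previous section, it would suffice to prove the conclusion of Proposition~\ref{fewdrops} for
that operator.
\end{remark}

\end{document}
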